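\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\KKn}{KK^{nuc}}

\begin{document}
\title[Universal algebras and $KK^{nuc}$]{Universal algebras and universality for $KK^{nuc}$}
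\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Skandalis' functor $\KKn(A,\cdot\,)$ is represented by a universal algebra similar to $qA$ if $A$ is exact, and that it is not representable for $A=C^*(SL_3(\Zz))$. We characterize $\KKn$ for all separable C*-algebras by homotopy invariance, stability and split exactness, answering a question of Cuntz and Gabe. We also prove that a separable C*-algebra is $K$-nuclear if and only if it is $KK$-equivalent to a nuclear C*-algebra.
\end{abstract}
\maketitle

\section{Introduction}

Two descriptions of $KK$-theory make no reference to Kasparov modules. By \cite{CuKK}, the group $KK(A,B)$ consists of the homotopy classes of homomorphisms from a universal algebra $qA$ to $\cK\otimes B$. By \cite{Hig}, $KK$ is the universal homotopy invariant, stable and split exact functor. Cuntz and Gabe \cite{CG} have extended the $qA$ picture and its product to ideal related, equivariant and nuclear $KK$-theory. In the first two cases they obtain both descriptions (for the equivariant case see also \cite{Mey}). For the theory $\KKn$ of Skandalis \cite{Sk} they obtain the homotopy classes of those homomorphisms $\chi:qA\to\cK\otimes B$ for which $a\mapsto\chi(qa)$ is nuclear. This is a condition on the homomorphism and is not built into a universal algebra. Whether $\KKn$ can be characterized by a split exactness property is left open in \cite[Section 7]{CG}. In this article we treat both descriptions for $\KKn$, and we relate $\KKn$ to nuclear C*-algebras. All algebras in the statements are separable.

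We begin with the universal algebra. An exact C*-algebra $A$ has a nuclear embedding into a separable C*-algebra $N$, for instance into $\cO_2$. Let $q_NA$ be the ideal of the free product $N\star N$ generated by the elements $qa$, $a\in A$. We prove in Theorem \ref{rep} that
$$\KKn(A,B)\;\cong\;[q_NA,\cK\otimes B]\;\cong\;KK(q_NA,B),$$
where no nuclearity condition is imposed in the second and third group. It follows that $\KKn(A,B)$ is the $E$-theory group $E_1(\cO_2\star_A\cO_2,B)$. Such a description cannot exist for all $A$. In Theorem \ref{nonrep} we show that $\KKn(C^*(\Gamma),\cdot\,)$ is not representable if $\Gamma$ has property (T) and infinitely many finite-dimensional irreducible representations.

The closest earlier work that we know is Thomsen's \cite{ThAm}. He uses absorbing representations to obtain Mayer--Vietoris sequences for amalgamated free products, under hypotheses such as nuclearity of the amalgam or the existence of conditional expectations (for the latter see also \cite{FG}). Our formula shows that over an exact amalgam $A$ in $\cO_2$ the group which enters is $\KKn(A,B)$. A related observation of Gabe, recorded in \cite{Mar}, is that for exact $A$ every sequence of elements of $\KKn(A,B_n)$ comes from $\KKn(A,\prod B_n)$ if the $B_n$ are unital, simple and purely infinite. The use of Kazhdan projections in the counterexample goes back to \cite{Sk}, \cite{Wa} and \cite{HLS}.

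Skandalis calls $A$ $K$-nuclear if $1_A$ comes from $\KKn(A,A)$. An algebra that is $KK$-equivalent to a nuclear one is $K$-nuclear. In Theorem \ref{Knuc} we prove the converse, which we have not found in the literature: \emph{every $K$-nuclear C*-algebra is $KK$-equivalent to a nuclear C*-algebra}. More generally, every sequence of composable nuclear $KK$-classes has a nuclear homotopy colimit. The $qA$ picture is essential here, because it turns the asymptotic morphism of Connes and Higson \cite{CH} into actual homomorphisms that are almost nuclear. We do not settle the stronger question whether every single nuclear class factors through a nuclear algebra; Corollary \ref{fact} reduces it to a question about products.

Finally, in Theorem \ref{uni}, we answer the question of Cuntz and Gabe, with no exactness assumption. As they anticipated, the answer involves extensions with a weakly nuclear splitting. Such extensions form a category, and $\KKn(A,B)$ is a morphism group in the target of the universal homotopy invariant, stable and split exact functor on this category.

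Besides the product of \cite{Sk} and \cite{CG}, the main tools are Kasparov's absorption theorem and a criterion for nuclearity of inductive limits. We prove the criterion in Section \ref{prel}. It is a relative of results of Blackadar and Kirchberg \cite{BK} and of the one-way approximation property in \cite[Section 5]{Sato}.

\section{Preliminaries}\label{prel}

Notation: Homomorphisms are *-homomorphisms, and c.p.c.\ means completely positive and contractive. C*-algebras are separable, with evident exceptions such as multiplier algebras and von Neumann algebras. We write $S=C_0(0,1)$, $\kappa:B\to\cK\otimes B$ for the corner embedding and $[X,Y]$ for the set of homotopy classes of homomorphisms. The $KK$-class of a homomorphism $f$ is $[f]$. Kasparov products are written like compositions, from right to left.

Let $\iota,\bar\iota$ be the two embeddings of $A$ into $QA=A\star A$. The elements $qa=\iota(a)-\bar\iota(a)$ generate the ideal $qA$. Two homomorphisms $\vp,\psi:A\to E$ that agree modulo an ideal $I$ induce $q(\vp,\psi):qA\to I$. The map $\pi_A=q(\id,0):qA\to A$ is a $KK$-equivalence, and $[qA,\cK\otimes B]\cong KK(A,B)$ via $\chi\mapsto[\kappa]^{-1}[\chi][\pi_A]^{-1}$, see \cite{CuKK}.

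\begin{lemma}\label{formal}
{\rm (a)} If $Y$ is stable, every element of $KK(\cK\otimes qA,Y)$ is the class of a homomorphism.

{\rm (b)} Let $F,G$ be additive functors of the same variance from $KK$ to abelian groups. Maps $F(B)\to G(B)$ that are natural for homomorphisms are additive and natural for all $KK$-classes.
\end{lemma}
\begin{proof}
For (a), represent the corresponding element of $KK(A,Y)$ by $\chi:qA\to\cK\otimes Y$ and take $\id_\cK\otimes\chi$. Naturality in (b) holds because every class has the form $[\kappa]^{-1}[\chi][\pi_A]^{-1}$. Additivity follows, since the functors preserve direct sums and addition is induced by a $KK$-class.
\end{proof}

We recall some facts from \cite[Section 5]{CG}. A linear map $\rho:A\to B$ is \emph{nuclear} if the maps $\rho\otimes\id:A\otimes_{\min}D\to B\otimes_{\max}D$ are bounded uniformly in $D$. For c.p.c.\ maps this is the usual notion, and the bound is then $1$. Nuclearity is preserved by sums, by composition with completely positive maps, by multiplication with a fixed element and by tensoring with a nuclear algebra. A map $\vp:A\to E$ is \emph{weakly nuclear} relative to an ideal $I$ if $a\mapsto\vp(a)b\in I$ is nuclear for all $b\in I$. For a homomorphism it suffices to check this on a set with dense span in $I$. A homomorphism $\chi:qA\to B$ is \emph{$q$-nuclear} if $a\mapsto\chi(qa)$ is nuclear. The group $\KKn(A,B)$ consists of the $q$-nuclear homotopy classes of $q$-nuclear homomorphisms $qA\to\cK\otimes B$. The Kasparov product makes $\KKn$ an additive functor on $KK$ in each variable, and the two actions commute.

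By \cite[Proposition 5.4]{CG} one can pass between $q$-nuclear homomorphisms and weakly nuclear pairs as follows. If the homomorphisms $\vp,\psi:A\to E$ are weakly nuclear relative to $I$ and agree modulo $I$, then $q(\vp,\psi)$ is $q$-nuclear. We denote its class by $[\vp,\psi]\in\KKn(A,I)$. Conversely, let $\chi:qA\to B$ be $q$-nuclear, let $B_\chi$ be the hereditary subalgebra generated by its image, and let $\chi^\circ:QA\to\cM(B_\chi)$ be the canonical extension. Put
$$E_\chi=\{(m,a)\in\cM(B_\chi)\oplus A : m-\chi^\circ\iota(a)\in B_\chi\}.$$
This is an extension of $A$ by $B_\chi$. Its splittings $\vp_\chi(a)=(\chi^\circ\iota(a),a)$ and $\psi_\chi(a)=(\chi^\circ\bar\iota(a),a)$ are weakly nuclear, and $q(\vp_\chi,\psi_\chi)=\chi$. For three weakly nuclear homomorphisms that agree modulo $I$ we have
\begin{equation}\label{cocycle}
[\vp,\psi]+[\psi,\vartheta]=[\vp,\vartheta],
\end{equation}
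as one sees by rotating $\psi\oplus\vartheta$ to $\vartheta\oplus\psi$ in the pair $(\vp\oplus\psi,\psi\oplus\vartheta)$.

We call an element of $KK(A,B)$ \emph{nuclear} if it comes from $\KKn(A,B)$. The nuclear classes form an ideal in $KK$, and $A$ is \emph{$K$-nuclear} if $1_A$ is nuclear.

Let $\Omega\subset X$ be finite. We say that a homomorphism $\rho:X\to Y$ is \emph{$(\Omega,\ve)$-nuclear} if there is a nuclear c.p.c.\ map $\sigma:X\to Y$ with $\|\rho(x)-\sigma(x)\|<\ve$ for $x\in\Omega$. The following criterion will be needed in Section \ref{sK}. The connecting maps need not be injective.

\begin{proposition}\label{limit}
Let $L$ be the limit of an inductive system $\rho_n:C_n\to C_{n+1}$, and let $(c_{m,k})_k$ be a dense sequence in $C_m$ for each $m$. Let $\Omega_n$ be the set of images in $C_n$ of the $c_{m,k}$ with $m,k\le n$. If $\rho_n$ is $(\Omega_n,1/n)$-nuclear for every $n$, then $L$ is nuclear.
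\end{proposition}
\begin{proof}
Let $L\subset\cB(H)$ be the universal representation and $D=L'$. Consider a finite sum $y=\sum_kc_{m,k}\otimes d_k$ with $d_k\in D$, and its images $y_n$ and $y_\infty$ in the tensor products of $C_n$ and of $L$ with $D$. For large $n$ we have
\begin{align*}
\|y_{n+1}\|_{C_{n+1}\otimes_{\max}D}&\le\|y_n\|_{C_n\otimes_{\min}D}+\tfrac1n\textstyle\sum_k\|d_k\|\\
&\le\|y_n\|_{C_n\otimes_{\max}\cB(H)}+\tfrac1n\textstyle\sum_k\|d_k\|,
\end{align*}
because the minimal tensor product respects inclusions. The maximal tensor product commutes with inductive limits, so
$$\|y_\infty\|_{L\otimes_{\max}D}\le\|y_\infty\|_{L\otimes_{\max}\cB(H)}.$$
The elements $y_\infty$ are dense, hence $L\otimes_{\max}D\to L\otimes_{\max}\cB(H)$ is isometric. Applying Arveson's extension theorem to the multiplication map $L\otimes_{\max}D\to\cB(H)$, as in \cite[Proposition 3.6.5]{BO}, we get a c.p.c.\ map $\cB(H)\to L'=D$ that is the identity on $D$. Thus $D$ is injective, and so is its commutant $L^{**}$. By the theorems of Connes and Choi--Effros, $L$ is nuclear \cite[Section 9.3]{BO}.
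\end{proof}

\section{A universal algebra for $KK^{nuc}$}\label{sq}

\subsection{The exact case}
A separable C*-algebra $A$ is exact if and only if it embeds into a separable C*-algebra $N$ in such a way that the inclusion is a nuclear map, see \cite[Theorem 3.9.1]{BO}. By \cite{KP} one may take $N=\cO_2$.

\begin{definition}
For an inclusion $A\subset N$ we let $q_NA$ be the closed ideal of $QN$ generated by the elements $qa$, $a\in A$. We denote by $j:qA\to q_NA$ the natural homomorphism.
\end{definition}

The quotient $QN/q_NA$ is the full amalgamated free product $N\star_AN$. For $N=A$ we recover $qA$.

\begin{theorem}\label{rep}
Let $A\subset N$ be a nuclear inclusion of separable C*-algebras. Then $j$ is $q$-nuclear, and for every separable $B$ the maps
\begin{align*}
[q_NA,\cK\otimes B]&\to\KKn(A,B),&\chi&\mapsto\chi j,\\
KK(q_NA,B)&\to\KKn(A,B),&y&\mapsto y\,[j]
\end{align*}
are isomorphisms. In the second line $[j]$ is the class of $j$ in $\KKn(A,q_NA)$.
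\end{theorem}

For the proof it is convenient to use countably generated Hilbert $B$-modules $\cE$, with homotopies given by Hilbert modules over $C([0,1],B)$. By the stabilization theorem, a homomorphism $\chi:X\to\cK(\cE)$ defines an element of $[X,\cK\otimes B]$, and this element is invariant under homotopy. It does not change when $\cE$ is replaced by $\overline{\chi(X)\cE}$; a homotopy is given by the module of paths in $\cE$ that start in this submodule.

An \emph{$A$-pair} is a pair $(\vp,\psi)$ of representations of $A$ on $\cE$, weakly nuclear relative to $\cK(\cE)$, whose difference is compact. The group $\KKn(A,B)$ is the group of homotopy classes $[\vp,\psi]$ of $A$-pairs, see \cite{Sk} and \cite[Section 5]{CG}.

An \emph{$N$-pair} is a pair $(\alpha,\beta)$ of arbitrary representations of $N$ on $\cE$ such that $\alpha(a)-\beta(a)$ is compact for $a\in A$. The restriction of $\alpha\star\beta$ to $q_NA$ defines an element $\langle\alpha,\beta\rangle$ of $[q_NA,\cK\otimes B]$. Every element arises in this way, since a nondegenerate representation of the ideal $q_NA$ extends to $QN$. We have $\langle\alpha,\alpha\rangle=0$, and the rotation proving \eqref{cocycle} also gives $\langle\alpha,\beta\rangle+\langle\beta,\gamma\rangle=\langle\alpha,\gamma\rangle$. In particular $[q_NA,\cK\otimes B]$ is a group under direct sum.

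We use Kasparov's absorption theorem in the following form, see \cite[Theorem 6]{Kas} and \cite[1.5]{Sk}. \emph{Let $\pi$ be a faithful representation of $A$ on a separable Hilbert space $H$ which has infinite multiplicity and contains the zero representation with infinite multiplicity. Let $\pi_B=\pi\otimes1$ on $H\otimes B$. For every weakly nuclear representation $\tau$ of $A$ on a countably generated Hilbert $B$-module, $\tau\oplus\pi_B$ is unitarily equivalent to $\pi_B$ modulo compact operators.}

\begin{proof}[Proof of Theorem \ref{rep}]
Since the inclusion is nuclear, every homomorphism defined on $N$ restricts to a nuclear homomorphism on $A$. This shows that $j$ is $q$-nuclear and that $N$-pairs restrict to $A$-pairs. The first map of the theorem is the additive map
$$r:\langle\alpha,\beta\rangle\mapsto[\alpha|_A,\beta|_A].$$
We construct its inverse. Fix a representation $\pi$ of $N$ with the properties listed in the absorption theorem. Its restriction to $A$ has these properties too.

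Given an $A$-pair $(\vp,\psi)$ on $\cE$, put
$$\cH=(\ell^2\Zz\otimes\cE)\oplus(H\otimes B).$$
Let $\tau$ be the weakly nuclear representation of $A$ on $\cH$ that acts by $\vp$ on the copies of $\cE$ with index $n\ge0$, by $\psi$ on those with $n<0$, and by $\pi_B$ on $H\otimes B$. Let $u$ be the unitary that shifts $n$ to $n+1$ and fixes $H\otimes B$. Then $\tau$ and $u\tau u^*$ agree except on the copy with index $0$, where they are $\vp$ and $\psi$. Hence $u$ commutes with $\tau(A)$ modulo compacts, and $[\tau,u\tau u^*]=[\vp,\psi]$.

By the absorption theorem there is a representation $\alpha$ of $N$ on $\cH$ such that $\alpha(a)-\tau(a)$ is compact for all $a\in A$; a suitable unitary conjugate of $\pi_B$ will do. For any such $\alpha$, the pair $(\alpha,u\alpha u^*)$ is an $N$-pair, and we set
$$w(\vp,\psi)=\langle\alpha,u\alpha u^*\rangle.$$
If $\alpha'$ is a second choice, then $(\alpha,\alpha')$ is an $N$-pair and
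$$\langle\alpha,u\alpha u^*\rangle=\langle\alpha,\alpha'\rangle+\langle\alpha',u\alpha'u^*\rangle+\langle u\alpha'u^*,u\alpha u^*\rangle.$$
The outer terms on the right cancel by unitary invariance, so $w(\vp,\psi)$ does not depend on $\alpha$. Given a homotopy of $A$-pairs, we carry out the construction over $C([0,1],B)$. Evaluating at the endpoints gives admissible choices of $\alpha$ for the two ends, together with a homotopy between the resulting $N$-pairs. Thus $w$ is well defined on $\KKn(A,B)$.

The same cancellation, now in $\KKn(A,B)$, gives
$$rw(\vp,\psi)=[\alpha|_A,\tau]+[\tau,u\tau u^*]+[u\tau u^*,u\alpha|_Au^*]=[\vp,\psi].$$
Conversely, suppose that $(\vp,\psi)$ is the restriction of an $N$-pair, which we denote by the same letters. Then the formula for $\tau$ defines a representation of $N$, and we can take it for $\alpha$. We obtain $w(\vp,\psi)=\langle\tau,u\tau u^*\rangle=\langle\vp,\psi\rangle$. Hence $w$ is inverse to $r$.

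For the second map we use a standard Yoneda argument. By the first part, $\Psi(\chi j)=[\kappa]^{-1}[\chi]$ defines a map $\Psi:\KKn(A,B)\to KK(q_NA,B)$. It is natural for homomorphisms in the variable $B$, and hence for $KK$-classes by Lemma \ref{formal}(b). By construction $\Psi(x)[j]=x$ and $\Psi([j])=1$. Therefore also $\Psi(y[j])=y\Psi([j])=y$.
\end{proof}

\begin{corollary}
For every subalgebra $A\subset\cO_2$ there is a natural isomorphism $\KKn(A,B)\cong E_1(\cO_2\star_A\cO_2,B)$.
\end{corollary}
\begin{proof}
Let $N=\cO_2$. The functor $\KKn(A,\cdot\,)$ is half exact on all extensions \cite[Section 2]{Sk}, so $KK(q_NA,\cdot\,)$ is half exact as well. This implies $KK(q_NA,B)=E(q_NA,B)$, see \cite[Theorem 25.6.3]{Bl}. The algebra $QN$ is $KK$-equivalent to $N\oplus N$ by \cite[Proposition 3.1]{CuKK}, hence to $0$. Now apply the exact sequence in $E$-theory to $0\to q_NA\to QN\to N\star_AN\to0$.
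\end{proof}

\subsection{A counterexample}
If $\KKn(A,\cdot\,)$ is naturally isomorphic to $KK(C,\cdot\,)$ or to $[C,\cK\otimes\cdot\,]$, then there is $\eta\in\KKn(A,C)$ such that every element of every group $\KKn(A,B)$ has the form $y\eta$. Even this weaker property can fail.

\begin{theorem}\label{nonrep}
Let $\Gamma$ be a countable group with property {\rm(T)} that has a sequence of pairwise inequivalent finite-dimensional irreducible unitary representations $\pi_k$, for example $\Gamma=SL_3(\Zz)$. Let $A=C^*(\Gamma)$. For every $C$ and every $\eta\in\KKn(A,C)$, only finitely many of the classes $[\pi_k]\in\KKn(A,\Cz)$ lie in $KK(C,\Cz)\,\eta$. In particular $\KKn(A,\cdot\,)$ is not representable.
\end{theorem}
\begin{proof}
Let $p\in A$ be the Kazhdan projection, which acts in each representation as the projection onto the invariant vectors. Let $n_k=\dim\pi_k$, and let $p_k\in A\otimes M_{n_k}$ be the image of $p$ under $g\mapsto g\otimes\bar\pi_k(g)$. By Schur's lemma $(\pi_k\otimes\id)(p_k)$ has rank one. It therefore suffices to show that $\eta_*[p_k]=0$ in $K_0(C)$ for large $k$.

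Given $\ve>0$, choose a finite sum $\sum c_gg$ within $\ve$ of $p$. Then $\sum c_g\,g\otimes\bar\pi_k(g)$ is within $\ve$ of $p_k$ for all $k$. For every linear map $\theta$ on $A$ with $\|\theta\|_{cb}\le2$ we get
\begin{equation}\label{unif}
\sup_k\|(\theta\otimes\id)(p_k)\|\le2\ve+\sum|c_g|\,\|\theta(g)\|.
\end{equation}

We claim that $\|(\theta\otimes\id)(p_k)\|\to0$ for every nuclear c.p.c.\ map $\theta$ on $A$. By \eqref{unif}, applied to the difference of $\theta$ and a map that factors through a matrix algebra, it is enough to treat c.p.c.\ maps $\theta:A\to M_n$. Write $\theta=V^*\sigma(\cdot)V$ with a unital representation $\sigma$, and let $z_k$ be the projection onto the $\pi_k$-isotypic part of $\sigma$. The operator $(\sigma\otimes\id)(p_k)$ is the projection onto the invariant vectors of $\sigma\otimes\bar\pi_k$, and its partial trace over $M_{n_k}$ is $z_k/n_k$. Since the norm of a positive matrix is at most its trace,
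$$\|(\theta\otimes\id)(p_k)\|\le\Tr(V^*z_kV)/n_k.$$
The $z_k$ are pairwise orthogonal, so $\sum_k\Tr(V^*z_kV)\le n$. This proves the claim.

Represent $\eta$ by a weakly nuclear pair $\vp,\psi:A\to\cM(\cK\otimes C)$, and put $P_k=(\vp\otimes\id)(p_k)$ and $P_k'=(\psi\otimes\id)(p_k)$. Let $b\in\cK\otimes C$ be a positive contraction. The claim, applied to $b\vp(\cdot)b$ and $b\psi(\cdot)b$, shows that $(b\otimes1)P_k$ and $(b\otimes1)P'_k$ tend to $0$. Since $\vp-\psi$ takes values in $\cK\otimes C$, we can choose $b$ so that the right hand side of \eqref{unif} is at most $3\ve$ for $\theta=(1-b)(\vp-\psi)$. Hence $\limsup\|P_k-P_k'\|\le3\ve$ for every $\ve$. Once $\|P_k-P'_k\|<1$, the two projections are conjugate by a unitary in $1+M_{n_k}(\cK\otimes C)$. Their difference class $\eta_*[p_k]$ is then zero.
\end{proof}

\section{$K$-nuclearity via the $qA$ formalism}\label{sK}

\subsection{Almost nuclear homomorphisms}
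We call a family of homomorphisms $\rho_t:X\to Y$, $t\ge0$, \emph{asymptotically nuclear} if, for every finite set $\Omega$ and every $\ve>0$, the map $\rho_t$ is $(\Omega,\ve)$-nuclear for all large $t$. This property is preserved under composition with a fixed homomorphism on either side, and under tensoring with a nuclear algebra.

The algebra $W$ in the next proposition is the deformation associated with a Connes--Higson asymptotic morphism \cite{CH}. Deformations of this kind are used to describe $KK$-equivalences in \cite{ThBu}.

\begin{proposition}\label{deform}
Let $B$ be stable and let $x\in KK(A,B)$ be nuclear. There are a separable C*-algebra $W$, a homomorphism $\omega:W\to SA$ which is a $KK$-equivalence, and an asymptotically nuclear family $\rho_t:W\to SB$ with $[\rho_t]=Sx\,[\omega]$ for all $t$.
\end{proposition}
\begin{proof}
Represent $x$ by a $q$-nuclear homomorphism $\chi:qA\to B$. As we can compose with the inclusion of $B_\chi$ at the end, we may replace $B$ by $B_\chi$; stability is not needed any further. We then have an extension $0\to B\stackrel{i}{\to}E\stackrel{p}{\to}A\to0$ with weakly nuclear splittings $\vp,\psi$ such that $[\vp]-[\psi]=[i]x$.

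Let $D$ be the algebra of all $f\in C([0,1],E)$ for which $p\circ f$ is constant, say equal to $a$, and $f(0)=\psi(a)$, $f(1)=\vp(a)$. It is an extension of $A$ by $I=SB$, with quotient map $p_D(f)=a$. The c.p.c.\ section $s(a)(r)=(1-r)\psi(a)+r\vp(a)$ is weakly nuclear relative to $I$. Consider the mapping cone
$$Z=\{(d,g)\in D\oplus C_0([0,1),A) : p_D(d)=g(0)\}$$
with the inclusions $j_1:I\to Z$ and $j_2:SA\to Z$. The extension $D$ is semisplit, so $j_1$ is a $KK$-equivalence \cite[Theorem 19.5.5]{Bl}. Define $c:Z\to SE$ by concatenating the paths $r\mapsto\psi(g(1-r))$, $d$ and $\vp\circ g$. Then $[cj_1]=S[i]$ and $[cj_2]=S([\vp]-[\psi])=S[i]\,Sx$. Since $[i]$ is left invertible, so is $[c]$, and we obtain
\begin{equation}\label{bdry}
[j_2]=[j_1]\,Sx.
\end{equation}

Let $(u_t)_{t\ge0}$ be a continuous approximate unit for $I$ that is quasicentral in $D$. Put $v_t=1-u_t$ and $I_\infty=C_b([0,\infty),I)/C_0([0,\infty),I)$. The formula $h\otimes d\mapsto(h(v_t)d)_t$ defines a homomorphism $C_0[0,1)\otimes D\to I_\infty$. For $d\in I$ it sends $h\otimes d$ to the constant $h(0)d$, so it vanishes on $C_0(0,1)\otimes I$. This ideal is the kernel of the surjection $f\mapsto(f(0),p_D\circ f)$ onto $Z$. We thus get a homomorphism $\Phi:Z\to I_\infty$ such that $\Phi j_1$ is the inclusion of the constants.

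For $n\ge1$ let $h_0,\dots,h_n\ge0$ be the functions on $[0,1]$ whose squares form the piecewise linear partition of unity with nodes $k/n$. Define a c.p.c.\ map $\sigma^n:Z\to C_b([0,\infty),I)$ by
$$\sigma^n_t(d,g)=h_0(v_t)\,d\,h_0(v_t)+\sum_{k=1}^{n-1}h_k(v_t)\,s(g(k/n))\,h_k(v_t).$$
For $z=(d,g)$, the image of $\sigma^n(z)$ in $I_\infty$ is $\Phi(z_n)$, where $z_n$ is obtained from $z$ by replacing $g$ with its piecewise linear interpolation. Since $z_n\to z$, the map $\Phi$ is a pointwise limit of maps with c.p.c.\ lifts. By a theorem of Arveson \cite[Lemma C.2]{BO}, it has a c.p.c.\ lift itself. Note also that $\sigma^n_tj_2:SA\to I$ is nuclear, because $d=0$ on the image of $j_2$, the $h_k(v_t)$ with $k<n$ lie in $I$, and $s$ is weakly nuclear.

Now put
$$\hat W=\{(w,z)\in C_b([0,\infty),I)\oplus Z : w\text{ represents }\Phi(z)\},$$
and let $W\subset\hat W$ be the preimage of $j_2(SA)$. The projections $\hat\omega:\hat W\to Z$ and $\omega:W\to SA$ are semisplit surjections with the contractible kernel $C_0([0,\infty),I)$. Hence they are $KK$-equivalences. Let $\ev_t(w,z)=w(t)$, and let $\rho_t$ be the restriction of $\ev_t$ to $W$. The homomorphism $\hat\jmath:I\to\hat W$, $b\mapsto(b,j_1(b))$, satisfies $\hat\omega\hat\jmath=j_1$ and $\ev_t\hat\jmath=\id$. Thus $[\ev_t]=[j_1]^{-1}[\hat\omega]$, and \eqref{bdry} gives
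$$[\rho_t]=[j_1]^{-1}[j_2][\omega]=Sx\,[\omega].$$
Finally, for $(w,z)\in W$ we have
$$\limsup_t\|\rho_t(w,z)-\sigma_t^n(z)\|\le\|z-z_n\|.$$
So the family $(\rho_t)$ is asymptotically nuclear.
\end{proof}

In the following we identify $S^{2n}\otimes\cK\otimes qA$ with $A$ in the category $KK$, using $\pi_A$, $\kappa$ and Bott periodicity.

\begin{corollary}\label{almost}
Every nuclear class $x\in KK(A,B)$ is the common class of an asymptotically nuclear family of homomorphisms
$$\cK\otimes qA\to S^2\otimes\cK\otimes qB.$$
\end{corollary}
\begin{proof}
The class $Sx$ is nuclear. Regard it as an element of $KK(SA,S\otimes\cK\otimes qB)$ and apply Proposition \ref{deform}. We get an algebra $W$, identified in $KK$ with $S^2A$ and hence with $A$, and an asymptotically nuclear family $\rho_t:W\to S^2\otimes\cK\otimes qB$ of class $x$. By Lemma \ref{formal}(a) there is a homomorphism $\theta:\cK\otimes qA\to\cK\otimes W$ that induces this identification. The family $(\id_\cK\otimes\rho_t)\theta$, followed by an isomorphism $\cK\otimes\cK\cong\cK$, has the required properties.
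\end{proof}

\subsection{Nuclear models}

\begin{proposition}\label{hocolim}
Let $x_n\in KK(A_n,A_{n+1})$, $n\ge1$, be nuclear classes. There are a separable nuclear C*-algebra $L$ and classes $i_n\in KK(A_n,L)$ with $i_{n+1}x_n=i_n$ which induce, for every $B$, an exact sequence
$$0\to{\varprojlim}^1KK_1(A_n,B)\to KK(L,B)\to\varprojlim KK(A_n,B)\to0.$$
\end{proposition}
\begin{proof}
Put $C_n=S^{2n}\otimes\cK\otimes qA_n$ and choose dense sequences $(c_{n,k})_k$ in the $C_n$. Corollary \ref{almost}, tensored with $S^{2n}$, gives asymptotically nuclear families $C_n\to C_{n+1}$ of class $x_n$. The set $\Omega_n$ of Proposition \ref{limit} depends only on $\rho_1,\dots,\rho_{n-1}$. We can therefore choose recursively a member $\rho_n$ of the $n$-th family that is $(\Omega_n,1/n)$-nuclear. The limit $L$ of the resulting system is nuclear by Proposition \ref{limit}.

Let $i_n$ be the class of $C_n\to L$. The mapping telescope of the system is the kernel of a surjection from a contractible algebra onto $L$. Since $L$ is nuclear, this surjection has a c.p.c.\ section by the Choi--Effros lifting theorem. In other words, the system is admissible in the sense of \cite[Section 2.4]{MN}. As shown there, the limit of an admissible system is its homotopy colimit in $KK$, and the stated Milnor sequence holds.
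\end{proof}

\begin{theorem}\label{Knuc}
For a separable C*-algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is $K$-nuclear;
\item[(ii)] $A$ is $KK$-equivalent to a separable nuclear C*-algebra;
\item[(iii)] $A$ is $KK$-equivalent to a unital Kirchberg algebra.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (ii) and (iii) is due to Kirchberg, see \cite[Proposition 8.4.5]{Ror}. Condition (ii) implies (i) because the nuclear classes form an ideal. If (i) holds, apply Proposition \ref{hocolim} with $A_n=A$ and $x_n=1_A$. The $\varprojlim^1$ term vanishes, so $i_1$ induces an isomorphism $KK(L,B)\to KK(A,B)$ for all $B$. By the Yoneda lemma, $i_1$ is invertible.
\end{proof}

\begin{corollary}\label{fact}
Every nuclear idempotent in $KK(A,A)$ factors through a separable nuclear C*-algebra. All nuclear classes factor through separable nuclear C*-algebras if and only if every nuclear class is a product of two nuclear classes.
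\end{corollary}
\begin{proof}
Suppose we have nuclear classes $x_n\in KK(A_n,A_{n+1})$ and classes $y_n\in KK(A_n,B)$ with $y_{n+1}x_n=y_n$. Proposition \ref{hocolim} gives $y\in KK(L,B)$ with $yi_1=y_1$, so $y_1$ factors through $L$. For a nuclear idempotent we take all $x_n$ and $y_n$ equal to it. If every nuclear class is a product of two, we start from a given nuclear $y_1$ and factor $y_n=y_{n+1}x_n$ recursively. Conversely, any class into or out of a nuclear algebra is nuclear.
\end{proof}

\begin{remark}
We do not know whether the equivalent conditions in Corollary \ref{fact} hold. For a nuclear inclusion $A\subset N$ the problem concerns a single algebra: all elements of all groups $\KKn(A,B)$ factor through nuclear algebras if and only if $q_NA$ is $K$-nuclear. Indeed, suppose $[j]=yz$ with $z\in\KKn(A,L)$ and $L$ nuclear. By Theorem \ref{rep} we have $z=z'[j]$ and then $yz'=1$, so $q_NA$ is $K$-nuclear. The converse follows from Theorems \ref{rep} and \ref{Knuc}.
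\end{remark}

\section{Universality}\label{suni}

The groups $\KKn(A,B)$ do not contain identity elements in general, so they do not form a category. To state a universal property we let the two variables be the quotient and the ideal of an extension.

\subsection{Extensions with a weakly nuclear splitting}

\begin{definition}
The objects of the category $\cN$ are the extensions
$$e:\quad0\to I\stackrel{i}{\to}E\stackrel{p}{\to}A\to0$$
of separable C*-algebras that admit a splitting homomorphism $s$ which is weakly nuclear relative to $I$. A morphism $e\to e'$ is a homomorphism $f:E\to E'$ with $f(I)\subset I'$ that preserves weak nuclearity: if a homomorphism $h:X\to E$ is weakly nuclear relative to $I$, then $fh$ is weakly nuclear relative to $I'$. We write $f_I:I\to I'$ and $f_A:A\to A'$ for the induced maps.
\end{definition}

\begin{lemma}\label{test}
A homomorphism $f:E\to E'$ with $f(I)\subset I'$ is a morphism as soon as $fs$ is weakly nuclear for one weakly nuclear splitting $s$.
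\end{lemma}
\begin{proof}
Let $h:X\to E$ be weakly nuclear. Then so is $sph$, and the two maps agree modulo $I$. Thus $q(h,sph)$ is $q$-nuclear, that is, $\delta=h-sph:X\to I$ is nuclear. For $b\in I'$, the map $fh(\cdot)b=fs(ph(\cdot))b+f\delta(\cdot)b$ is a sum of two nuclear maps.
\end{proof}

A C*-algebra $A$ defines two objects of $\cN$. In $\underline A$ it is the ideal and the quotient is zero. In $\overline A$ it is the quotient and the ideal is zero. By Lemma \ref{test}, the morphisms $\underline B\to e$ are all homomorphisms $B\to I$, and the morphisms $\overline X\to e$ are the weakly nuclear homomorphisms $X\to E$. In particular the morphisms $\overline A\to\underline B$ are the nuclear homomorphisms $A\to B$.

For every object $e$ the extensions $C[0,1]\otimes e$ and $\cK\otimes e$ are objects, and the inclusions of $e$ as constant functions and as a corner are morphisms. A functor $F$ from $\cN$ to an additive category is \emph{homotopy invariant} if it inverts the first inclusion, and \emph{stable} if it inverts the second. A \emph{split exact sequence} in $\cN$ consists of morphisms $e'\to e\to e''$ and a right inverse $e''\to e$ in $\cN$, such that $0\to E'\to E\to E''\to0$ and $0\to I'\to I\to I''\to0$ are exact. The sequence of quotients is then split exact too. We call $F$ \emph{split exact} if $F(e')\oplus F(e'')\to F(e)$ is an isomorphism for all such sequences. The basic example is the sequence $\underline I\to e\to\overline A$ with a weakly nuclear splitting.

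\subsection{The universal functor}
Let $\cT$ be the additive category with the same objects as $\cN$, in which the morphisms $e\to e'$ are the matrices
$$\begin{pmatrix}y&x\\0&z\end{pmatrix},\qquad y\in KK(I,I'),\quad x\in\KKn(A,I'),\quad z\in KK(A,A').$$
They are composed by matrix multiplication. Thus
$$\cT(\overline A,\underline B)=\KKn(A,B),\qquad\cT(\overline A,\overline B)=\cT(\underline A,\underline B)=KK(A,B).$$
Fix a weakly nuclear splitting for each object. For a morphism $f:e\to e'$, with chosen splittings $s$ and $s'$, put
$$k(f)=\begin{pmatrix}[f_I]&[fs,s'f_A]\\0&[f_A]\end{pmatrix}.$$
For $g:e'\to e''$, the identity \eqref{cocycle} gives
$$[gfs,s''g_Af_A]=[g_I]\,[fs,s'f_A]+[gs',s''g_A]\,[f_A].$$
So $k:\cN\to\cT$ is a functor.

\begin{theorem}\label{uni}
The functor $k$ is homotopy invariant, stable and split exact. Every functor $F$ from $\cN$ to an additive category with these three properties has the form $F=\hat Fk$ for a unique additive functor $\hat F$ on $\cT$.
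\end{theorem}
\begin{proof}
A triangular matrix with invertible diagonal entries is invertible. The three properties of $k$ therefore follow from those of $KK$, applied to the ideals and to the quotients.

Let $F$ be given. The functors $B\mapsto F(\underline B)$ and $A\mapsto F(\overline A)$ are homotopy invariant, stable and split exact in the usual sense. By Higson's theorem \cite{Hig} they extend uniquely to additive functors $F_0$ and $F_1$ on $KK$. By split exactness, $F(i)$ and $F(s)$ identify $F(e)$ with $F_0(I)\oplus F_1(A)$, and $F(i)$ is a kernel of $F(p)$. Hence for morphisms $\vp,\psi:\overline X\to e$ with $p\vp=p\psi$ there is a unique $t(\vp,\psi):F_1(X)\to F_0(I)$ with
$$F(i)\,t(\vp,\psi)=F(\vp)-F(\psi).$$
By uniqueness, for a morphism $f:e\to e'$ and a homomorphism $h:X'\to X$,
\begin{equation}\label{nat}
t(f\vp h,f\psi h)=F_0(f_I)\,t(\vp,\psi)\,F_1(h).
\end{equation}

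For a $q$-nuclear homomorphism $\chi:qX\to B$, the extension $E_\chi$ of Section \ref{prel} is an object of $\cN$. We set
$$T(\chi)=F_0(B_\chi\hookrightarrow B)\,t(\vp_\chi,\psi_\chi):F_1(X)\to F_0(B).$$
Suppose that $\vp,\psi:\overline X\to e$ satisfy $p\vp=p\psi$ and that $g:B_\chi\to I$ is a homomorphism with $g\chi=q(\vp,\psi)$. Then $g(\vp_\chi(a)b)=\vp(a)g(b)$ for $a\in X$ and $b\in B_\chi$, as one checks on the dense set $\chi(qX)B_\chi$. Therefore $b+\vp_\chi(a)\mapsto g(b)+\vp(a)$ is a homomorphism $E_\chi\to E$. It carries $\vp_\chi$ to $\vp$ and $\psi_\chi$ to $\psi$, and it is a morphism by Lemma \ref{test}. Now \eqref{nat} gives
\begin{equation}\label{key}
t(\vp,\psi)=F_0(g)\,t(\vp_\chi,\psi_\chi).
\end{equation}

We draw three consequences. First, taking for $g$ an inclusion, we get $T(q(\vp,\psi))=t(\vp,\psi)$. Second, for a homomorphism $g:B\to B'$ we apply \eqref{key} to the pair $(\vp_{g\chi},\psi_{g\chi})$ and get $T(g\chi)=F_0(g)T(\chi)$. Third, these two facts and \eqref{nat} give $T(\chi\,q(h))=T(\chi)F_1(h)$ for $h:X'\to X$.

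The second consequence, applied to the evaluations of a $q$-nuclear homotopy, shows that $T(\chi)$ depends only on the homotopy class of $\chi$. Since $F_0$ is stable, $T$ induces maps
$$T:\KKn(X,B)\to\Hom(F_1(X),F_0(B))$$
that are natural for homomorphisms in both variables. By Lemma \ref{formal}(b) they are additive, and $T(yxz)=F_0(y)T(x)F_1(z)$ for all $KK$-classes $y$ and $z$. We can thus define an additive functor by $\hat F(e)=F(e)=F_0(I)\oplus F_1(A)$ and
$$\hat F\begin{pmatrix}y&x\\0&z\end{pmatrix}=\begin{pmatrix}F_0(y)&T(x)\\0&F_1(z)\end{pmatrix}.$$
For a morphism $f:e\to e'$ we have $F(f)F(i)=F(i')F_0(f_I)$ and
$$F(f)F(s)=F(i')\,t(fs,s'f_A)+F(s')F_1(f_A).$$
These two equations say that $\hat Fk(f)=F(f)$.

It remains to prove uniqueness. The morphisms $k(i)$ and $k(s)$ exhibit $e$ as the direct sum of $\underline I$ and $\overline A$ in $\cT$. An additive functor $G$ with $Gk=F$ is therefore determined by its values on the three kinds of matrix entries. On the diagonal entries it is determined by Higson's theorem. Every element of $\KKn(X,B)$ is the product of a class $[\vp_\chi,\psi_\chi]$ with a $KK$-class. Moreover $k(i)[\vp_\chi,\psi_\chi]=k(\vp_\chi)-k(\psi_\chi)$ by \eqref{cocycle}, where $i$ is the inclusion of $B_\chi$ in $E_\chi$. As $F(i)$ is a monomorphism, this determines $G([\vp_\chi,\psi_\chi])$.
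\end{proof}

\begin{remark}
For exact $A$ there is also a characterization in one variable. Let $F$ be a homotopy invariant, stable and split exact functor from separable C*-algebras to abelian groups. By Theorem \ref{rep}, Lemma \ref{formal}(b) and the Yoneda lemma, evaluation at $[j]$ identifies the natural transformations $\KKn(A,\cdot\,)\to F$ with the elements of $F(q_NA)$. By Theorem \ref{nonrep}, no algebra can play the role of $q_NA$ for $A=C^*(SL_3(\Zz))$.
\end{remark}

\end{document}
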